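\documentclass[pra,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Limits on persistent currents in Bose mixtures confined in annular traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a fraction $x_B$ of a second species a persistent current can tolerate in an axially symmetric trap of arbitrary width and shape. We work in mean-field theory, with equal masses and couplings. We prove that every metastable current of definite winding requires $x_B<1/4$, and that this number is optimal. For $m$ units of circulation, the known one-dimensional limit $1/(4m^2)$ can be exceeded by a factor that grows without bound: the largest fraction over all traps is of order $(\ln m/m)^{4/3}$, with matching upper and lower bounds. An explicit trap exceeds the one-dimensional limit already for $m=2$. A finite width also allows metastable states in which both species circulate.
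\end{abstract}

\maketitle

\section{Introduction}

A superfluid circulating in a ring keeps its angular momentum because the flowing state is a local minimum of the energy \cite{Bloch}. A second species weakens this protection, since one component can make room for the other without changing the total density. When all the couplings are equal, such a rearrangement costs no interaction energy.

Both situations have been realized with cold atoms. Long-lived flow of one species was observed in Ref.~\cite{Ryu}. In a two-component gas, Beattie \emph{et al.}\ found that the flow persists only when the population imbalance is large enough \cite{Beattie}.

For equal couplings, the theory of the strictly one-dimensional ring is complete. Smyrnakis \emph{et al.}\ showed that one unit of circulation requires a minority fraction $x_B<1/4$ \cite{Smy09}. Bargi, Malet, Kavoulakis and Reimann studied a two-dimensional annulus numerically \cite{Bargi}. They saw a similar threshold, and they found metastable currents with two and three units of circulation, which they attributed to the finite width. Such currents were later shown to exist in one dimension as well \cite{AWZ,WZ,Smy14}. On a ring, a state with winding numbers $m>n\ge0$ can be metastable only if $n=0$, and the critical ratio of interaction to kinetic energy is \cite{WZ,Smy14}
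\begin{equation}
\gamma_{\rm cr}=\frac{4m^2-1}{2(1-4m^2x_B)},\qquad x_B<\frac1{4m^2}.
\label{ring}
\end{equation}
This analysis has been extended to unequal couplings \cite{asym}. Traps of finite width have been treated by simulations and by estimates based on the speed of sound \cite{Yak,Abad}. The related stabilization of multiply quantized vortices by a second species is studied in Refs.~\cite{Ruo,Patrick}. To our knowledge, it has remained open whether a finite width can push $x_B$ beyond Eq.~(\ref{ring}), and how far.

Here we answer this question analytically. Let $X_m$ be the supremum of $x_B$ over all axially symmetric traps, all couplings, and all metastable states of definite winding whose larger winding number is $m$. We prove that
\begin{equation}
X_1=\frac14,\qquad \frac1{4m^2}\le X_m\le\frac14,\qquad X_2\ge\frac1{15}.
\label{main1}
\end{equation}
Our main result is that there are positive constants $C_1$ and $C_2$ such that
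\begin{equation}
C_1\left(\frac{\ln m}{m}\right)^{4/3}\le X_m\le C_2\left(\frac{\ln m}{m}\right)^{4/3}\qquad(m\ge2).
\label{main2}
\end{equation}
Thus the ring cannot be improved upon for one unit of circulation, while for high circulation it does not even give the right power of $m$. For large $m$ the lower bound in Eq.~(\ref{main2}) is reached with any minority winding $0\le n\le m^{1/3}$. We also obtain a lower bound on the critical coupling which holds for any width.

Section II defines the model, and Sec.~III sets up the stability criteria. In Sec.~IV.A we derive the bound $1/4$. Sections IV.B and IV.C prove the two halves of Eq.~(\ref{main2}), and Sec.~IV.D treats $m=2$. Section V contains our conclusions.

\section{Model}

We consider $N$ atoms of two species $A$ and $B$, with a common mass $M$ and a common contact coupling $g/N>0$. In units with $\hbar^2/2M=1$, the Gross-Pitaevskii energy per atom is
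\begin{equation}
E=\int\Big[|\nabla\phi_A|^2+|\nabla\phi_B|^2+V\big(|\phi_A|^2+|\phi_B|^2\big)+\frac g2\big(|\phi_A|^2+|\phi_B|^2\big)^2\Big],
\end{equation}
where $\int|\phi_j|^2=x_j>0$ and $x_A+x_B=1$. The motion may be two- or three-dimensional. We denote the distance from the axis by $\rho$ and the azimuthal angle by $\theta$, and we write $U=1/\rho^2$.

The potential $V$ is independent of $\theta$, and is continuous and bounded below on a connected region. It confines the gas by growing at infinity or by hard walls. The displaced harmonic potential of Ref.~\cite{Bargi} is one example.

We study stationary states of definite winding,
\begin{equation}
\phi_A=a\,e^{im\theta},\qquad\phi_B=b\,e^{in\theta},
\label{state}
\end{equation}
with $a$ and $b$ real and independent of $\theta$. Complex conjugation of either component leaves $E$ unchanged, so we take $m\ge n\ge0$ and $m\ge1$. We do not assume that $A$ is the majority, since this will follow. The profiles obey
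\begin{equation}
h_ma=\mu_Aa,\qquad h_nb=\mu_Bb,
\label{gp}
\end{equation}
where $h_l=h+l^2U$, $h=-\nabla^2+W$ and $W=V+g(a^2+b^2)$. We call a state metastable if it is a local minimum of $E$ at fixed $x_A$ and $x_B$. The competing states need have no symmetry.

\section{Method}

For $\phi_j\to\phi_j+\eta_j$, the second-order change of $E-\mu_Ax_A-\mu_Bx_B$ is
\begin{equation}
Q=Q^0+2g\int\big[{\rm Re}(\phi_A^*\eta_A+\phi_B^*\eta_B)\big]^2,\qquad
Q^0=\sum_{j=A,B}\big(\eta_j,(h-\mu_j)\eta_j\big).
\label{Q}
\end{equation}
Metastability requires $Q\ge0$ whenever ${\rm Re}(\phi_j,\eta_j)=0$ for both species. Conversely, if $Q/\|\eta\|^2$ has a positive lower bound for $(\phi_j,\eta_j)=0$, the state is a strict local minimum up to its two global phases. We call $\eta$ density-preserving if the last term of $Q$ vanishes.

We first collect some consequences of metastability. Taking $\eta_A=i\alpha e^{im\theta}$ with real $\alpha$ and $\eta_B=0$ gives $h_m\ge\mu_A$, and likewise $h_n\ge\mu_B$. Thus $a$ and $b$ are the nondegenerate lowest eigenfunctions of $h_m$ and $h_n$, and we take them positive away from the axis. We define
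\begin{equation}
w=\frac ab,\quad\langle F\rangle=\frac1{x_B}\int b^2F,\quad K=\langle w^2\rangle=\frac{x_A}{x_B},\quad\kappa^2=m^2-n^2,\quad\Delta=\mu_A-\mu_B.
\end{equation}
If $m>n$, then $\Delta>0$ and $w$ is not constant. For real $F$ independent of $\theta$, integration by parts gives the usual ground-state identities
\begin{equation}
\big(Fb,(h_n-\mu_B)Fb\big)=x_B\langle|\nabla F|^2\rangle,\qquad
\big(Fa,(h_m-\mu_A)Fa\big)=x_B\langle w^2|\nabla F|^2\rangle.
\label{gs}
\end{equation}
We also have $h_m-\mu_A=h_n-\mu_B+\kappa^2U-\Delta$. Multiplying the equation for $a$ by $bY(w)$ and integrating therefore gives
\begin{equation}
\langle Y'(w)|\nabla w|^2\rangle=\langle(\Delta-\kappa^2U)\,wY(w)\rangle.
\label{sum}
\end{equation}
Every function $bF(w)$ used below has $F'$ and $F-wF'$ bounded. It and its gradient are then controlled by $a$, $b$ and their gradients. For $n=0$, the functions that multiply a nonzero angular harmonic are bounded by a multiple of $a$. All trial states thus have finite energy, and no boundary terms arise.

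The form $Q$ does not mix different sectors $k=0,1,2,\dots$, where sector $k$ contains the angular momenta $m\pm k$ of $\eta_A$ and $n\pm k$ of $\eta_B$. For $k\ge1$ we write, with real amplitudes,
\begin{equation}
\eta_A=\phi_A(\xi\cos k\theta-i\chi\sin k\theta),\qquad
\eta_B=-\phi_B(v\cos k\theta-ip\sin k\theta).
\end{equation}
This perturbation is density-preserving if $a^2\xi=b^2v\equiv\sigma$, and Eq.~(\ref{gs}) then gives $Q=Q_k$, with
\begin{align}
Q_k=\frac12\int\Big\{&a^2\big[|\nabla\xi|^2+|\nabla\chi|^2+U(k^2\xi^2+k^2\chi^2-4mk\xi\chi)\big]\nonumber\\
{}+{}&b^2\big[|\nabla v|^2+|\nabla p|^2+U(k^2v^2+k^2p^2-4nkvp)\big]\Big\}.
\label{Qk}
\end{align}
The rest of the sector is an identical, decoupled copy, obtained by $k\theta\to k\theta+\pi/2$. If $\sigma\equiv0$, then $Q_k$ is manifestly positive.

To construct metastable states we reverse the usual order. We choose a confining $W$ with lowest eigenfunctions $a$ and $b$, and define the trap by
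\begin{equation}
V=W-g(a^2+b^2).
\label{inverse}
\end{equation}
Then Eq.~(\ref{gp}) holds for every $g$, and $Q^0$ does not depend on $g$. \emph{If $Q^0>0$ for all nonzero density-preserving $\eta$ with $(\phi_j,\eta_j)=0$, the state is metastable for all sufficiently large $g$.}

This follows from a standard penalty argument \cite{Hestenes}. If it failed, there would be normalized perturbations with $(\phi_j,\eta_j)=0$ and $\limsup Q\le0$ along a sequence $g\to\infty$. They are bounded in the energy norm, so a subsequence converges in $L^2$. The limit is normalized, orthogonal to the $\phi_j$ and density-preserving, and it has $Q^0\le0$, a contradiction. In the sector $k=0$ the hypothesis holds automatically, because $a$ and $b$ are nondegenerate lowest states.

We shall use the following planar family, with $m>n$ and parameters $u_0\ge1$, $\beta>0$ and $\lambda>0$. Let $s=\ln\rho$ and
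\begin{equation}
u(s)=u_0-\frac{\kappa^2}{6\beta}(e^{2s}-1-2s),\qquad\Gamma(s)=\beta\int_{s_1}^s(1-e^{-u})\,ds.
\end{equation}
We place hard walls at the zeros $s_1<0<s_2$ of $u$, and set
\begin{equation}
b^2={\cal N}e^u(e^u-1)^2e^{-\Gamma},\qquad a^2=\lambda e^{2\Gamma}b^2,
\label{family}
\end{equation}
where ${\cal N}$ normalizes the total density. With primes denoting $d/ds$,
\[
(ba'-ab')'={\cal N}\sqrt\lambda\,\beta\big[(e^u-1)^3\big]'=3\beta u'ab=\kappa^2(1-e^{2s})\,ab.
\]
Hence Eq.~(\ref{gp}) holds with $W=e^{-2s}(b''/b-n^2)$, $\mu_B=0$ and $\mu_A=\kappa^2$. Being positive, $a$ and $b$ are the lowest eigenfunctions.

We need only the case where $d=\sqrt{3\beta u_0}/\kappa$ is small, so that $s_{2,1}=\pm d\,[1+O(d)]$. Near the walls $b''/b\simeq(u''+2u'^2)/u$, and there $u''+2u'^2\simeq(8u_0^2-2u_0)/d^2>0$. Thus $W$ is bounded below, as required.

\section{Results}

\subsection{Population imbalance and metastability}

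Equal windings are never metastable. Indeed, for $m=n$ we have $a\propto b$, so $\xi$ and $v$ may both be constant. The choice $k=1$, $\chi=2m\xi$, $p=2mv$ then gives $Q_1=\frac12(1-4m^2)\int U(a^2\xi^2+b^2v^2)<0$. From now on $m>n$.

Consider the perturbation
\begin{equation}
\eta_A=\frac b2\big[(q+f)e^{in\theta}-(q-f)e^{i(2m-n)\theta}\big],\qquad
\eta_B=-\tau af\,e^{in\theta}\cos[(m-n)\theta],
\end{equation}
where $f$ and $q$ are functions of $w$ and $\tau$ is a constant. It is orthogonal to the condensate, and ${\rm Re}(\phi_A^*\eta_A+\phi_B^*\eta_B)=(1-\tau)abf\cos[(m-n)\theta]$. We use the first of Eqs.~(\ref{gs}), together with $(2m-n)^2-n^2\le4\kappa^2$ and $(m-n)^2\le\kappa^2$. For a metastable state this gives
\begin{align}
0\le\frac{2Q}{x_B}\le{}&\big\langle|\nabla f|^2+|\nabla q|^2+\tau^2|\nabla(wf)|^2-\Delta(f^2+q^2)\big\rangle\nonumber\\
&+\kappa^2\big\langle U[2(q-f)^2+\tau^2w^2f^2]\big\rangle+2g(1-\tau)^2\langle a^2f^2\rangle.
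\label{test}
\end{align}

We choose
\[
q=\sqrt{c^2+w^2},\qquad f=c^2/q,
\]
with a constant $c>0$. Up to a rescaling of the components, this is a conformal vector field of a sphere, of the kind used to prove instability of harmonic maps \cite{Leung}. Let $z=c^2/q^2$ and $\nu=\tau^2c^2$, and suppose that $1\le\nu\le3$.

The square bracket in Eq.~(\ref{test}) equals $wY$, with $Y=w[2+(\nu-2)z]$. Equation (\ref{sum}) therefore eliminates $U$, and with it the geometry of the trap. With primes denoting $d/dw$,
\[
f'^2=z^2(1-z),\quad q'^2=1-z,\quad\tau^2(wf)'^2=\nu z^3,\quad Y'=2+(\nu-2)z(2z-1).
\]
The total coefficient of $|\nabla w|^2$ is
\begin{equation}
f'^2+q'^2+\tau^2(wf)'^2-Y'=-(1-z)\big[1+(4-\nu)z+(\nu-1)z^2\big]<0.
\end{equation}
The coefficient of $\Delta$ is $wY-f^2-q^2=w^2+(\nu-3)c^2-(\nu-1)c^2z$. By convexity $\langle z\rangle\ge c^2/(c^2+K)$, and so
\begin{equation}
0<\Delta\Big[K+(\nu-3)c^2-\frac{(\nu-1)c^4}{c^2+K}\Big]+2g(1-\tau)^2\langle a^2f^2\rangle.
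\label{master}
\end{equation}
For $\tau=1$ and $c^2=3$ this reads $K(K+3)>18$, or $K>3$. Therefore
\begin{equation}
x_B<1/4
\label{quarter}
\end{equation}
for every trap, coupling and pair of windings.

Equation (\ref{master}) also bounds the coupling. For $3<K\le9$ we take $c^2=K$ and $\tau=3/K$, so that the square bracket equals $-\frac32(K-3)$. Since $a^2f^2\le c^3ab/2$, the last term is at most $g(K-3)^2x_B{\cal I}$, where ${\cal I}=\int\hat a\hat b^3$ and the hats denote profiles normalized to unity. It follows that
\begin{equation}
\frac{g\,{\cal I}}{\mu_A-\mu_B}>\frac3{2(4x_A-3)}\qquad\Big(\frac34<x_A\le\frac9{10}\Big).
\label{gbound}
\end{equation}
For a thin ring with $(m,n)=(1,0)$, the left side is the parameter $\gamma$ of Eq.~(\ref{ring}) and the right side is $\gamma_{\rm cr}$. The one-dimensional formula, used as an estimate in Ref.~\cite{Bargi}, thus becomes an exact inequality at any width.

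To see that Eq.~(\ref{quarter}) is optimal, set $n=0$ in Eq.~(\ref{Qk}) and use $k^2\chi^2-4mk\xi\chi\ge-4m^2\xi^2$. Then
\[
Q_k\ge\frac12\int U\sigma^2\Big(\frac{k^2-4m^2}{a^2}+\frac{k^2}{b^2}\Big),
\]
which is positive for $\sigma\not\equiv0$ if $w^2>4m^2-1$ everywhere. In the family (\ref{family}) this holds for any $\lambda>4m^2-1$. For $u_0=1$ and $\beta\to0$ we have $\Gamma\to0$ uniformly, and so $K\to\lambda$. Hence $X_m\ge1/(4m^2)$, and in particular $X_1=1/4$.

\subsection{High circulation and metastability}

We next prove the upper bound in Eq.~(\ref{main2}). Throughout this subsection $m$ exceeds an absolute constant, independent of the trap, of $g$ and of $n$. We choose the unit of length so that $\Delta=\kappa^2$. We may assume that $K\le m^2$, since otherwise $x_B<m^{-2}$. We set
\[
\epsilon=10\Big(\frac{\ln m}\kappa\Big)^{2/3},\qquad\epsilon_0=10\Big(\frac{\ln m}m\Big)^{2/3},\qquad y=\frac1{1+w^2}.
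\]
Here $y$ is the local fraction of species $B$. Since $m\le\kappa^2\le m^2$, both $\epsilon$ and $\epsilon_0$ are small, and $\kappa^2\epsilon\le m^2\epsilon_0$. By convexity, $\langle y\rangle\ge1/(1+m^2)$.

First we show that the centrifugal barrier limits the variation of $w$, by a weighted estimate of Agmon's type \cite{Agmon}. We insert $F=\max(\rho,\delta)^{-i}$ into the second of Eqs.~(\ref{gs}), use $h_m-\mu_A\ge\kappa^2(U-1)$, and let $\delta\to0$. For integers $0\le i<\kappa$ this gives
\begin{equation}
(1-i^2/\kappa^2)\langle w^2U^{i+1}\rangle\le\langle w^2U^i\rangle.
\end{equation}
In particular $\langle w^2U\rangle\le K$. Iterating up to $j=\lceil(\kappa^2\ln m)^{1/3}\rceil\le\kappa/2$, we find
\[
\langle w^2U^j\rangle\le K\exp\big(2j^3/3\kappa^2\big)\le m^3.
\]
Since $j\epsilon\ge10\ln m$, we have $(1+\epsilon)^{j-2}\ge m^9$. Let $\Theta$ be the indicator function of the region $U>1+\epsilon$. Then
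\begin{equation}
\langle w^2U^2\Theta\rangle\le m^{-6},\qquad\langle wU\Theta\rangle\le m^{-3},
\label{tail}
\end{equation}
where the second bound follows from the first by the Schwarz inequality.

Now take $Y=\int_w^\infty(1+t^2)^{-2}dt$ in Eq.~(\ref{sum}). This function satisfies $Y\le1$ and $wY\le y/2$, so
\begin{equation}
J\equiv\kappa^{-2}\langle y^2|\nabla w|^2\rangle=\langle(U-1)wY\rangle\le\frac\epsilon2\langle y\rangle+m^{-3}\le\epsilon\langle y\rangle.
\label{J}
\end{equation}
Consequently
\begin{equation}
G\equiv\langle(1+w^2)|\nabla y|^2\rangle=4\langle w^2y^3|\nabla w|^2\rangle\le4\kappa^2J\le4m^2\epsilon_0\langle y\rangle.
\label{G}
\end{equation}

Second, we estimate the two averages
\[
Z=\langle U(1-y)\rangle,\qquad P=\langle Uy(1-y)\rangle.
\]
Testing $h_m\ge\mu_A$ on $b\min(\rho,L)$ and letting $L\to\infty$ gives $\langle\rho^2\rangle\le1+\kappa^{-2}$. The Schwarz inequality and Eq.~(\ref{tail}) then yield
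\begin{equation}
\frac{(1-\langle y\rangle)^2}{1+\kappa^{-2}}\le Z\le1+\epsilon+m^{-6}\le2.
\label{Z}
\end{equation}
To bound $P$ we use Eq.~(\ref{sum}) with $Y=wy^2$, for which $Y'\le y^2$ and $wY=y(1-y)$. This gives $\langle y(1-y)\rangle\le P+J$.

The same instance of Eq.~(\ref{sum}) simplifies Eq.~(\ref{test}) for $f=q=y$ and $\tau=1$, because $|\nabla(wy)|^2=w^2|\nabla y|^2+Y'|\nabla w|^2$. We obtain
\[
0\le\langle(2+w^2)|\nabla y|^2\rangle+\kappa^2\langle(w^2-2)y^2\rangle\le2G+\kappa^2\langle3y(1-y)-2y\rangle.
\]
Thus $2\langle y\rangle\le3P+11J$, and by Eq.~(\ref{J})
\begin{equation}
P\ge\langle y\rangle/2.
\label{P}
\end{equation}

Finally, we take $\xi=y$, $v=1-y$ and $p=0$ in Eq.~(\ref{Qk}). Metastability requires, for all $k\ge1$ and all $\chi$,
\begin{equation}
0\le G+k^2Z+\big\langle w^2|\nabla\chi|^2+U[k^2w^2\chi^2-4mk(1-y)\chi]\big\rangle.
\label{two}
\end{equation}
We apply this at two different wavelengths. The choice $\chi=2my/k$ gives
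\[
4m^2P\le(1+4m^2/k^2)G+k^2Z.
\]
For $k=\lceil5m\sqrt{\epsilon_0}\rceil$, Eqs.~(\ref{G})--(\ref{P}) turn this into $(\frac12-\frac4{25}-\epsilon_0)\langle y\rangle\le k^2/(2m^2)$. Hence
\begin{equation}
\langle y\rangle\le40\epsilon_0,\qquad G\le160m^2\epsilon_0^2,\qquad Z=1+o(1).
\end{equation}
We then take $k=1$ and the constant $\chi=2mZ/K$. Since $\langle w^2U\rangle\le K$, Eq.~(\ref{two}) gives $4m^2Z^2/K\le G+Z$. Therefore
\begin{equation}
x_B<\frac1K\le41\epsilon_0^2=4100\Big(\frac{\ln m}m\Big)^{4/3}.
\end{equation}
The finitely many remaining values of $m\ge2$ are covered by Eq.~(\ref{quarter}), after enlarging $C_2$.

\subsection{Finite width and enhanced metastability}

We now show that the family (\ref{family}) attains this order. The idea is to place $B$ in a dilute inner skirt of the cloud, with most of $A$ just outside it. The dense part holds the phase of $A$ rigid across the annulus, and an exchange of the two species costs radial kinetic energy even at long wavelengths.

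Let $m$ be large, and take
\[
0\le n\le m^{1/3},\qquad1\le u_0\le\ln m,\qquad\beta=3(\kappa^2u_0)^{1/3},\qquad\lambda\ge1.
\]
Then $d=9u_0/\beta\to0$. Below, $C$ denotes absolute constants, and $F\asymp H$ means that $F/H$ lies between two positive absolute constants. Integrals and primes refer to $s$ unless stated otherwise.

We begin with the shape of the profiles. The variable $t=\beta(s-s_1)$ runs from $0$ to $T=18u_0[1+O(d)]$. The concave function $u$ has $|du/dt|=\frac29[1+O(d)]$ at the walls. Its maximum $u_0$ lies at a distance $9u_0[1+O(d)]$ in $t$ from each wall. Hence
\[
|du/dt|\le\tfrac14,\qquad\tfrac1{10}\min(t,T-t)\le u\le\tfrac14\min(t,T-t).
\]
It follows that $0\le t-\Gamma=\int_0^te^{-u}dt\le20$, and that
\begin{equation}
b^2\asymp{\cal N}\omega_-,\qquad a^2\asymp{\cal N}\lambda\,\omega_+,\qquad\omega_\pm=[\min(1,t,T-t)]^2e^{3u\pm t}.
\label{shape}
\end{equation}
The factor $e^{3u-t}$ decreases at a logarithmic rate between $1/4$ and $7/4$, and $e^{3u+t}$ increases at such a rate. Writing $I_a=\int a^2$ and $I_b=\int b^2$, we therefore have
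\begin{equation}
I_a\asymp\lambda e^TI_b,\qquad\int_{t<1}b^2\asymp I_b,\qquad\int_{t<1}a^2\asymp\lambda I_b.
\label{masses}
\end{equation}

The same rates give $\int_t^T\omega_-dt\le4\omega_-(t)$ for $t\ge1$, and $\int_0^t\omega_-dt\le4\omega_-(t)$ for $t\le1$. For a function $H$ vanishing at $t=1$, integration by parts on each side of that point gives $\int\omega_-H^2dt\le8\int\omega_-|H\,dH/dt|\,dt$. The Schwarz inequality then yields the weighted Hardy inequality \cite{Muck}
\[
\int\omega_-H^2dt\le64\int\omega_-(dH/dt)^2dt.
\]
The mirror argument about $t=T-1$ applies to $\omega_+$. A mean-square deviation is smallest about the mean, so Eq.~(\ref{shape}) implies
\begin{equation}
\int a^2(F-F_a)^2\le\frac C{\beta^2}\int a^2F'^2,\qquad\int b^2(F-F_b)^2\le\frac C{\beta^2}\int b^2F'^2,
\label{poinc}
\end{equation}
where $F_a$ and $F_b$ are the means of $F$ with the weights $a^2$ and $b^2$.

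We can now quantify the cost of exchanging the species. For $a^2\xi=b^2v=\sigma$, let
\[
\Sigma=\int\sigma,\qquad D=\int(a^2\xi'^2+b^2v'^2).
\]
Since $\xi_a=\Sigma/I_a$ and $v_b=\Sigma/I_b$, we have the identity
\[
\int_{t<1}\big[a^2(\xi-\xi_a)-b^2(v-v_b)\big]=\Sigma\int_{t<1}\Big(\frac{b^2}{I_b}-\frac{a^2}{I_a}\Big).
\]
By Eq.~(\ref{masses}), the last integral is $\asymp1$ once $T$ exceeds an absolute constant. Applying the Schwarz inequality and Eq.~(\ref{poinc}) to the left side, we find
\begin{equation}
\Sigma^2\le C\lambda I_b\,D/\beta^2.
\label{stiff}
\end{equation}

In the variable $s$, Eq.~(\ref{Qk}) becomes $\pi$ times an integral over $s$, with $\nabla\to d/ds$ and $U\to1$. Only its two cross terms can be negative. We split $\chi=\chi_a+(\chi-\chi_a)$ and use $b^2\le a^2/\lambda$ and $I_a\chi_a^2\le\int a^2\chi^2$. This gives
\begin{align*}
4mk\int\sigma\chi&\le k^2\int a^2\chi^2+\frac{4m^2\Sigma^2}{I_a}+k^2\int b^2v^2+\frac{4m^2}\lambda\int a^2(\chi-\chi_a)^2,\\
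4nk\int b^2vp&\le k^2\int b^2p^2+4n^2\int b^2(v-v_b)^2+\frac{4n^2\Sigma^2}{I_b}.
\end{align*}
By Eqs.~(\ref{masses})--(\ref{stiff}), there is an absolute constant $C_0$ such that, for every $k\ge1$,
\begin{equation}
\frac{Q_k}\pi\ge k^2\int a^2\xi^2+\Big(1-\frac{C_0m^2}{\lambda\beta^2}\Big)\int a^2\chi'^2+\Big(1-C_0\frac{m^2e^{-T}+n^2\lambda}{\beta^2}\Big)D.
\label{lower}
\end{equation}

We fix $u_0$ and $\lambda$ by
\begin{equation}
e^T=\lambda=2C_0m^2/\beta^2.
\end{equation}
A solution exists by continuity, since $e^T$ is smaller than the right side at $u_0=1$ and larger at $u_0=\ln m$. It has $T=[\frac23+o(1)]\ln m$, so that
\[
u_0\asymp\ln m,\qquad\beta\asymp(m^2\ln m)^{1/3},\qquad\lambda\asymp(m/\ln m)^{2/3}.
\]
In particular $T$ is large and $n^2\lambda/\beta^2\to0$. Both parentheses in Eq.~(\ref{lower}) are then positive, and by Sec.~III the state is metastable for large $g$.

Since $\rho\to1$ uniformly across the annulus, Eq.~(\ref{masses}) gives
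\begin{equation}
x_B\asymp\frac{I_b}{I_a}\asymp\lambda^{-2}\asymp\Big(\frac{\ln m}m\Big)^{4/3}.
\end{equation}
Together with $X_m\ge1/(4m^2)$ for the remaining values of $m$, this completes the proof of Eq.~(\ref{main2}). For $1\le n\le m^{1/3}$ both species circulate, which is impossible for a metastable state on the one-dimensional ring.

\subsection{Two units of circulation}

The constants above are far from optimal, so that argument does not show where the enhancement begins. It begins at $m=2$. We take $W=\rho^2$ in the whole plane, $n=0$, $b^2=e^{-\rho^2}/(15\pi)$ and $a=\sqrt7\rho^2b$. Then $x_B=1/15$, and Eq.~(\ref{inverse}) gives
\begin{equation}
V=\rho^2-\frac g{15\pi}(1+7\rho^4)e^{-\rho^2}.
\label{trap2}
\end{equation}
For large $g$ this smooth potential has its minimum on a circle of radius $\rho\approx1.4$.

The eigenfunctions of $h$ are $\rho^{|l|}L_j^{|l|}(\rho^2)e^{-\rho^2/2}e^{il\theta}$, with squared norm $\pi(j+|l|)!/j!$. In the normalized basis $Q^0=2\sum_ie_i|c_i|^2$, where $e_i=2j+|l|-2$ for species $A$ and $e_i=2j+|l|$ for species $B$.

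Each of the sectors $k=1,2,3$ contains exactly one negative $e_i$, and the other sectors contain none. For $k\ge1$ there are two zero modes, one with $k=2$ and one with $k=4$. Neither is density-preserving by itself, so the sectors $k\ge4$ are positive.

In sector $k$ we write $\eta_A=\alpha_+e^{i(2+k)\theta}+\alpha_-^*e^{i(2-k)\theta}$ and $\eta_B=\beta_+e^{ik\theta}+\beta_-^*e^{-ik\theta}$. The density is preserved if
\[
\sqrt7\rho^2(\alpha_++\alpha_-)+\beta_++\beta_-=0.
\]
Integrating this against $\rho^ke^{-(\zeta+1/2)\rho^2}$ gives one linear condition, $\sum_i\ell_ic_i=0$. As in the Vakhitov-Kolokolov criterion \cite{VK}, it suffices to find $\zeta$ such that $\ell_i=0$ on any zero mode and
\begin{equation}
R_k=\sum_{e_i\ne0}\ell_i^2/e_i<0.
\end{equation}
Indeed, if $i=0$ labels the negative mode, then $\ell_0^2|c_0|^2\le(\sum_{e_i>0}\ell_i^2/e_i)(\sum_{e_i>0}e_i|c_i|^2)$. Thus $R_k<0$ makes $Q^0$ positive unless $\eta$ is a pure zero mode, which we have excluded.

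The $\ell_i$ follow from the generating function
\[
e^{-\zeta\rho^2}=(1-t)^{l+1}\sum_jt^jL_j^l(\rho^2),\qquad t=\frac\zeta{1+\zeta},
\]
and its first two derivatives with respect to $\zeta$. Up to a positive factor, $R_k=7(S_++S_-)+2S_B$, where
\[
S_B=\sum_{j\ge0}\frac{t^{2j}(j+k)!}{j!\,(2j+k)},\qquad
S_+=(1-t)^4\sum_{j\ge0}\frac{t^{2j}(j+k+2)!}{j!\,(2j+k)}.
\]
The term $S_-$ comes from $\alpha_-$. Our choices of $t$, and the resulting sums, are
\begin{align*}
k=1,\ t=\tfrac13:\quad&S_-=\frac{16}9\sum_{j\ge0}\frac{(j-1)^2(j+1)}{9^j(2j-1)}<-1.74,&&S_+<1.40,&&S_B<1.09;\\
k=2,\ t=\tfrac23:\quad&S_-=\frac1{32}\sum_{j\ge0}\Big(\frac49\Big)^j(j-1)(j-8)^2=-1.5552,&&S_+<0.80,&&S_B=2.52;\\
k=3,\ t=\tfrac12:\quad&S_-=\sum_{j\ge0}\frac{(j-1)^2(j-6)^2(j+1)}{4^j(2j-1)}<-29,&&S_+<15,&&S_B<7.
\end{align*}
For $k=2$ the coefficient of the $j$th mode of $\alpha_-$ is proportional to $t^j(j-1)(j-8)$. It vanishes on the zero mode $j=1$, as required.

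All these bounds reduce to geometric series and their derivatives. For $k=2$ the sums are already of this form. For $k=1$ we used $(j+1)/(2j+1)\le2/3$ for $j\ge1$, and $(j+1)/(2j-1)\le1$ for $j\ge2$. For $k=3$ we used $2j+3\ge3$, and $2j-1\ge1$ for $j\ge1$.

In all three cases $7(S_++S_-)+2S_B<0$. For large $g$, the trap (\ref{trap2}) therefore supports a metastable doubly quantized current at $x_B=1/15$. According to Eq.~(\ref{ring}), no coupling achieves this in one dimension. This completes the proof of Eq.~(\ref{main1}).

\section{Summary and conclusions}

The effect of the width of an annular trap on a persistent current in a mixture depends on the circulation. For one unit, no axially symmetric trap improves on the one-dimensional threshold $x_A=3/4$, and the coupling obeys Eq.~(\ref{gbound}) at any width.

For higher circulation, radial motion can stabilize currents which are unstable on a ring at every coupling. This happens already for $m=2$. For large $m$ the greatest tolerable admixture is of order $(\ln m/m)^{4/3}$ instead of $m^{-2}$, and the minority species may circulate too. The stabilizing role of the finite width proposed in Ref.~\cite{Bargi} is thus real, even when measured against the later one-dimensional results \cite{WZ,Smy14}.

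These statements concern mean-field states of definite winding, with equal masses and couplings. The upper bounds apply to every trap of Sec.~II. The lower bounds use tailored planar traps whose depth grows with $g$, and we do not claim that a displaced harmonic potential attains them. The exact values of $X_m$ for $m\ge2$, and the corresponding limits without axial symmetry, remain open.

\begin{thebibliography}{99}
\bibitem{Bloch} F. Bloch, Phys. Rev. A {\bf 7}, 2187 (1973).
\bibitem{Ryu} C. Ryu \emph{et al.}, Phys. Rev. Lett. {\bf 99}, 260401 (2007).
\bibitem{Beattie} S. Beattie, S. Moulder, R. J. Fletcher, and Z. Hadzibabic, Phys. Rev. Lett. {\bf 110}, 025301 (2013).
\bibitem{Smy09} J. Smyrnakis \emph{et al.}, Phys. Rev. Lett. {\bf 103}, 100404 (2009).
\bibitem{Bargi} S. Bargi, F. Malet, G. M. Kavoulakis, and S. M. Reimann, \emph{Persistent currents in Bose gases confined in annular traps}, arXiv:1009.1599.
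\bibitem{AWZ} K. Anoshkin, Z. Wu, and E. Zaremba, Phys. Rev. A {\bf 88}, 013609 (2013).
\bibitem{WZ} Z. Wu and E. Zaremba, Phys. Rev. A {\bf 88}, 063640 (2013).
\bibitem{Smy14} J. Smyrnakis, M. Magiropoulos, N. K. Efremidis, and G. M. Kavoulakis, arXiv:1402.6086.
\bibitem{asym} Z. Wu \emph{et al.}, arXiv:1312.0869; see also \emph{Structure of the mean-field yrast spectrum of a two-component Bose gas in a ring: role of interaction asymmetry}, arXiv:2512.16756.
\bibitem{Yak} A. I. Yakimenko \emph{et al.}, arXiv:1309.3978.
\bibitem{Abad} M. Abad, A. Sartori, S. Finazzi, and A. Recati, arXiv:1310.0400.
\bibitem{Ruo} J. Ruostekoski, arXiv:cond-mat/0408376.
\bibitem{Patrick} S. Patrick, A. Gupta, R. Gregory, and C. F. Barenghi, arXiv:2304.11638.
\bibitem{Hestenes} M. R. Hestenes, Pacific J. Math. {\bf 1}, 525 (1951).
\bibitem{Leung} P. F. Leung, in \emph{Harmonic Maps}, Lecture Notes in Mathematics Vol. 949 (Springer, Berlin, 1982), p. 122.
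\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\bibitem{Muck} B. Muckenhoupt, Studia Math. {\bf 44}, 31 (1972).
\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. {\bf 16}, 783 (1973).
\end{thebibliography}

\end{document}
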